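\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}

\title[Fundamental groups of special varieties]{Fundamental groups of special and $h$-special varieties: nilpotency via Frobenius and Borel's lemma}
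\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F35, 32Q45, 20F65}
\keywords{special varieties, nilpotent group, Galois action, wreath product}

\begin{document}

\begin{abstract}
Cadorel, Deng and Yamanoi proved that every complex linear representation of the fundamental group of a special or $h$-special smooth quasi-projective variety has virtually nilpotent image. Their earlier work on semisimple representations gives virtual solvability, and the problem is to pass from solvable to nilpotent. We give a short proof of this passage which uses no Albanese map, no orbifold base and no Hodge theory. We move an affine representation by the powers of a Frobenius element, and Borel's lemma on sums of exponentials then produces a homomorphism to $\bZ\wr\bZ$. This forces a subgroup of finite index to have a non-abelian free quotient, which contradicts virtual solvability.
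\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Linear representations of special and $h$-special varieties}
Campana's special varieties \cite{Cam04,Cam11} are those which have no fibration of general type in the orbifold sense. The $h$-special varieties of Cadorel, Deng and Yamanoi \cite{CDYIII} are an analytic counterpart, defined by chains of Zariski closures of entire curves. Both definitions are recalled in \S\ref{sec:special}.

For a smooth projective variety which is special or has a Zariski dense entire curve, linear images of the fundamental group are virtually abelian, by Campana \cite{Cam04} and Yamanoi \cite{Yam10} respectively. An example in \cite{CDYIII} shows that a Heisenberg group can occur in the open case. The following theorem, which is \cite[Theorem A]{CDYIII}, is the right replacement.

\begin{thmx}[$=$ Theorem \ref{thm:VN}]\label{mainA}
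If a smooth quasi-projective variety $X$ is special or $h$-special, then every representation $\varrho:\pi_1(X)\to\GL_N(\bC)$ has virtually nilpotent image.
\end{thmx}

The purpose of this paper is to give a simpler proof. Our starting point is the same as that of \cite{CDYIII}: the hyperbolicity theorem of \cite{CDYII} for semisimple representations, which shows that $\varrho(\pi_1(X))$ is virtually solvable. That theorem is deep. We quote it, as \cite{CDYIII} does, and we do not claim to simplify it. What we replace is the argument of \cite{CDYIII} itself, which leads from solvable to nilpotent. No result proved in that paper is used.

\subsection{A theorem on solvable representations}
We shall see that the solvable case needs no further information about special or $h$-special varieties. It reduces to the semisimple case by the following statement on arbitrary varieties.

\begin{thmx}[$=$ Theorem \ref{thm:free}]\label{mainB}
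Let $X$ be a smooth quasi-projective variety. If $\pi_1(X)$ has a Zariski dense representation in the affine group $\Aff(\bC)=\bC\rtimes\bC^*$, then a subgroup of finite index in $\pi_1(X)$ surjects onto a non-abelian free group.
\end{thmx}

Let us compare this with the known approaches. In \cite{CDYIII}, one first shows that the quasi-Albanese morphism is dominant with connected general fibers, and then that it induces an exact sequence of fundamental groups. This requires Kawamata's structure theorems, a study of orbifold Kodaira dimensions in the special case, and two results in Nevanlinna theory from the first paper of that series in the $h$-special case. One concludes by Deligne's theorem on the monodromy of variations of mixed Hodge structures.

A second proof of the solvable case is due to Rogov \cite[Theorems B and E]{Rog24}, who extends work of Delzant \cite{Del10}. It gives more, since it covers weakly special varieties and non-linear solvable quotients, and constructs a fibration over a hyperbolic orbifold curve. It rests on the determination of the Bieri--Neumann--Strebel set of $\pi_1(X)$, through a quasi-projective version of Simpson's Lefschetz theorem for one-forms. The statement of Theorem \ref{mainB} follows from Rogov's results, and also from the structure theory of cohomology jump loci \cite{Ara97,ACM13,BW15}.

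Our contribution is a direct proof of Theorem \ref{mainB}, about two pages long, which uses none of these theories and constructs no fibration. It needs only two properties of $\pi_1(X)$ and its subgroups of finite index. They are finitely presented, and their profinite completions have an automorphism with no root of unity among its eigenvalues on $H^1$.

Several ideas come from earlier work. Arapura and Nori \cite{AN99} used the Galois action to show that solvable fundamental groups which are linear over $\bQ$ are virtually nilpotent. Esnault and Kerz \cite{EK20,EK21} used the $\ell$-adic logarithm to prove that Frobenius invariant loci of characters are unions of torsion translates of subgroups. Our Lemma \ref{lem:orbit} is a statement of that kind for a single orbit. Its proof combines Skolem's interpolation method with Borel's lemma, and needs neither semisimplicity nor purity. Lemma \ref{lem:wreath} is a known criterion, due to Baumslag \cite[Chapter IV]{Bau93} and, in homological form, to Howie \cite{How98}. We include a proof.

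For special varieties, the nilpotency class in Theorem \ref{mainA} has since been bounded by two in \cite{CDHP26} and \cite{OAI26}. Both papers take Theorem \ref{mainA} as an input. Jiang and Li \cite{JL26} have recently announced the same bound for the whole fundamental group of a special variety.

\subsection*{Convention and notation.}
\begin{itemize}
\item Varieties are irreducible and defined over $\bC$. Subgroups of finite index in $\pi_1(X)$ correspond to finite \'etale covers of $X$.
\item Semisimple algebraic groups are connected and of positive dimension.
\item For a commutative ring $R$, the group $\Aff(R)$ consists of the maps $z\mapsto az+b$ with $a\in R^\times$ and $b\in R$. We write such a map as $(a,b)$, and call $a$ its \emph{linear part}.
\item A character $\psi:H\to R^\times$ is extended linearly to a ring homomorphism $\psi:\bZ[H]\to R$.
\item $\widehat\Gamma$ is the profinite completion of a group $\Gamma$.
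\item $\bZ_\ell\langle z\rangle$ is the ring of power series over $\bZ_\ell$ whose coefficients tend to zero.
\end{itemize}

\section{Technical preliminaries}

\subsection{Three classical results}

\begin{lem}[Borel; see {\cite[Chapter VII, \S1]{Lan87}}]\label{lem:Borel}
If $g_1,\dots,g_m$ are pairwise distinct entire functions vanishing at $0$, then $e^{g_1},\dots,e^{g_m}$ are linearly independent over $\bC$. \qed
\end{lem}

\begin{lem}[Strassmann; see {\cite[Chapter 4]{Cas86}}]\label{lem:Strassmann}
A non-zero element of $\bZ_\ell\langle z\rangle$ has only finitely many zeros in $\bZ_\ell$. \qed
\end{lem}

\begin{lem}[Cassels \cite{Cas76}]\label{lem:Cassels}
A finitely generated subring of $\bC$ embeds in $\bZ_\ell$ for infinitely many primes $\ell$. \qed
\end{lem}

\subsection{Semisimple representations}
A representation of $\pi_1(Y)$ is \emph{big} if it has infinite image on the fundamental group of the normalization of each positive-dimensional closed subvariety through a very general point. The variety $Y$ is \emph{pseudo Brody hyperbolic} if some Zariski closed subset $Z\subsetneq Y$ contains the images of all non-constant holomorphic maps $\bC\to Y$. The next two results are used only in Corollary \ref{cor:solvable}.

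\begin{proposition}[{\cite[Proposition 2.5]{CDYII}}]\label{prop:factor}
Let $X$ be a smooth quasi-projective variety, $G$ a linear algebraic group, and $\varrho:\pi_1(X)\to G(\bC)$ a representation. There are morphisms of smooth quasi-projective varieties
\begin{equation}\label{eq:diagram}
Y\xleftarrow{\ f\ }X'\xrightarrow{\ \mu\ }\widehat X\xrightarrow{\ \nu\ }X,
\end{equation}
with $\nu$ finite \'etale, $\mu$ proper birational, and $f$ dominant with connected general fibers, such that $(\nu\circ\mu)^*\varrho=f^*\varrho_Y$ for a big representation $\varrho_Y:\pi_1(Y)\to G(\bC)$. \qed
\end{proposition}

\begin{thm}[{\cite[Theorem A]{CDYII}}]\label{thm:semisimple}
A smooth quasi-projective variety whose fundamental group has a big and Zariski dense representation in a complex semisimple group is of log general type and pseudo Brody hyperbolic. \qed
\end{thm}

\section{Special and $h$-special varieties}\label{sec:special}

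\begin{dfn}
A smooth quasi-projective variety $X$ is \emph{special} if no proper birational modification of $X$ has a fibration with positive-dimensional base which is of general type in the orbifold sense of \cite{Cam11}. It is \emph{weakly special} if there is no diagram \eqref{eq:diagram}, with $\nu,\mu,f$ as above, in which $Y$ is positive-dimensional and of log general type.
\end{dfn}

Specialness will be used only through the following theorem of Campana.

\begin{thm}[{\cite[Proposition 10.11]{Cam11}}]\label{thm:Campana}
Specialness of smooth quasi-projective varieties is preserved by finite \'etale covers. In particular, it implies weak specialness. \qed
\end{thm}

For a holomorphic map $c:\bC\to X$, possibly constant, let $V_c$ be the Zariski closure of $c(\bC)$.

\begin{dfn}[\cite{CDYIII}]
Let $\mathcal R\subset X\times X$ be the smallest equivalence relation which contains $V_c\times V_c$ for every holomorphic $c:\bC\to X$. The variety $X$ is \emph{$h$-special} if $\mathcal R$ is Zariski dense in $X\times X$.
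\end{dfn}

We need one property of this notion. Entire curves are lifted in its proof in the same way as in \cite{CDYIII}.

\begin{lem}\label{lem:hspecial}
If a smooth quasi-projective variety $X$ fits in a diagram \eqref{eq:diagram} with $Y$ positive-dimensional and pseudo Brody hyperbolic, then $X$ is not $h$-special.
\end{lem}

\begin{proof}
Call a subset of a variety \emph{saturated} if it contains every $V_c$ that it meets.

\begin{claim}
Let $q:X_1\to X_2$ be a finite \'etale cover of a smooth variety, or its blow-up along a smooth center. If $E\subset X_1$ is saturated, so is $q(E)$.
\end{claim}

\begin{proof}
Let $c:\bC\to X_2$ and $x\in E$ satisfy $q(x)\in V_c$. Since $q$ is proper, every lift $c'$ of $c$ satisfies $q(V_{c'})=V_c$. So it suffices to find a lift for which $V_{c'}$ meets $E$.

If $q$ is \'etale, it is Zariski open. Hence $q^{-1}(V_c)$ is the closure of $q^{-1}(c(\bC))$, that is, the union of the $V_{c'}$ over the finitely many lifts $c'$. One of these contains $x$.

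If $q$ is a blow-up, the fiber through $x$ is a projective space. It is covered by lines through $x$, or is a point, so it lies in $E$. Thus any lift will do. When $c(\bC)$ is not contained in the center, a lift exists by the universal property of the blow-up. Otherwise it exists because the normal bundle of the center becomes trivial on $\bC$.
\end{proof}

By Hironaka's elimination of indeterminacies, applied to $\mu^{-1}$, we may assume that $\mu$ is a composite of blow-ups along smooth centers. Put $p=\nu\circ\mu$, and let $Z\subsetneq Y$ be a Zariski closed subset containing all non-constant entire curves. For $y\notin Z$, the fiber $f^{-1}(y)$ is saturated. Indeed, if $V_c$ meets it, then $f(c(\bC))\not\subset Z$, so $f$ is constant on $V_c$. By the claim, $p(f^{-1}(y))$ is saturated too. As $p$ is surjective, this gives
\[
\mathcal R\subset(p\times p)\Big(\big(f^{-1}(Z)\times X'\big)\cup\big(X'\times_YX'\big)\Big).
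\]
The right hand side has dimension less than $2\dim X$, because $f$ is dominant and $\dim Y>0$.
\end{proof}

\begin{cor}\label{cor:solvable}
Let $X$ be a smooth quasi-projective variety which is weakly special or $h$-special, and let $\Gamma\subset\pi_1(X)$ have finite index. For any $\varrho:\Gamma\to\GL_N(\bC)$, the identity component $G$ of the Zariski closure of $\varrho(\Gamma)$ is solvable.
\end{cor}

\begin{proof}
Otherwise, the fundamental group of a finite \'etale cover of $X$ maps with Zariski dense image to the quotient of $G$ by its radical, which is semisimple. Apply Proposition \ref{prop:factor} to this cover. The big representation $\varrho_Y$ is again Zariski dense, because Zariski density in a connected group passes to subgroups of finite index. In particular $\dim Y>0$. By Theorem \ref{thm:semisimple} and Lemma \ref{lem:hspecial}, $X$ is neither weakly special nor $h$-special.
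\end{proof}

\section{Fundamental groups of special varieties}

We now prove Theorem \ref{mainA}, with the description of the Zariski closure that accompanies it in \cite{CDYIII}.

\begin{thm}\label{thm:VN}
Let $X$ be a smooth quasi-projective variety which is special, weakly special or $h$-special, and let $\varrho:\pi_1(X)\to\GL_N(\bC)$ be a representation. The identity component of the Zariski closure of $\varrho(\pi_1(X))$ is the direct product of a unipotent group and a torus. Hence $\varrho(\pi_1(X))$ is virtually nilpotent, and it is virtually abelian when $\varrho$ is reductive.
\end{thm}

It will follow from Corollary \ref{cor:solvable} and the next theorem.

\begin{thm}\label{thm:free}
Let $X$ be a smooth quasi-projective variety and let $\varphi:\pi_1(X)\to\Aff(\bC)$ be Zariski dense. Then a subgroup of finite index in $\pi_1(X)$ surjects onto a non-abelian free group.
\end{thm}

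The proof of Theorem \ref{thm:free}, given in \S\ref{sec:proof}, has three ingredients:
\begin{itemize}
\item a Frobenius element, which turns $\varphi$ into a sequence of representations (Lemma \ref{lem:Frobenius});
\item a description of the equations satisfied by their linear parts (Lemma \ref{lem:orbit});
\item a criterion for the existence of free quotients (Lemma \ref{lem:wreath}).
\end{itemize}

\subsection{An automorphism of the profinite fundamental group}
The following fact is standard.

\begin{lem}\label{lem:Frobenius}
Let $X$ be a smooth quasi-projective variety, $\Gamma=\pi_1(X,x)$, and $\ell$ a prime. There is a continuous automorphism $\sigma$ of $\widehat\Gamma$ such that no eigenvalue of the operator $S:u\mapsto u\circ\sigma$ on $\Hom_{\rm cont}(\widehat\Gamma,\bZ_\ell)=\Hom(\Gamma,\bZ_\ell)$ is a root of unity.
\end{lem}

\begin{proof}
Take a smooth projective compactification $\overline X$ whose boundary is a divisor with components $D_1,\dots,D_r$. These varieties and the point $x$ are defined over a finitely generated field $k\subset\bC$. By the comparison theorems of \cite[Expos\'es XII, XIII]{SGA1}, $\widehat\Gamma$ is the \'etale fundamental group of $(X_{\bar k},x)$. So $\Gal(\bar k/k)$ acts on it, and induces the usual action on $\Hom(\Gamma,\bQ_\ell)=H^1(X_{\bar k},\bQ_\ell)$. There is an equivariant Gysin exact sequence
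\[
0\to H^1(\overline X_{\bar k},\bQ_\ell)\to H^1(X_{\bar k},\bQ_\ell)\to\bQ_\ell(-1)^r,
\]
whose first term is the $H^1$ of an abelian variety over $k$. Extend the latter to an abelian scheme over a normal finitely generated $\bZ[1/\ell]$-algebra with fraction field $k$. Let $\sigma\in\Gal(\bar k/k)$ be a Frobenius element at a closed point, with residue field $\mathbb F_q$. Replacing $\sigma$ by its inverse if necessary, $S$ acts on the last term by $q$. By Weil's theorem for abelian varieties over finite fields \cite[\S21]{Mum70}, its eigenvalues on the first term are algebraic numbers of complex absolute value $\sqrt q$.
\end{proof}

\subsection{A lemma on orbits of characters}

\begin{lem}\label{lem:orbit}
Let $H$ be a finitely generated abelian group, $\ell$ an odd prime, and $M=\Hom(H,\bZ_\ell)$. Let $S\in\GL(M)$ have no root of unity as an eigenvalue. For $u\in\ell M$, consider the characters
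\[
\chi_n=\exp(S^nu):H\to1+\ell\bZ_\ell,\qquad n\ge0.
\]
If $P\in\bZ[H]$ satisfies $\chi_n(P)=0$ for all $n\geq0$, then the image of $P$ in $\bZ[H/\ker u]$ is zero.
\end{lem}

\begin{proof}
Replacing $S$ by a power, we may assume that $S\equiv1\pmod\ell$. Then $S=\exp L$ with $L\in\ell\,\mathrm{End}(M)$, and $\det L\ne0$ because $1$ is not an eigenvalue of $S$. Write $P=\sum_jm_jh_j$ with $m_j\in\bZ$ and $h_j\in H$, and put
\[
g_j(z)=\sum_{k\ge1}(L^ku)(h_j)\frac{z^k}{k!}.
\]
The numbers $\ell^k/k!$ lie in $\bZ_\ell$ and tend to zero. Hence $g_j\in\ell\bZ_\ell\langle z\rangle$ and $\exp(g_j)\in\bZ_\ell\langle z\rangle$. Since $(S^nu)(h_j)=u(h_j)+g_j(n)$, the series
\[
\Phi(z)=\sum_jm_j\,\chi_0(h_j)\exp(g_j(z))
\]
satisfies $\Phi(n)=\chi_n(P)=0$ for every $n\geq0$. By Lemma \ref{lem:Strassmann}, $\Phi=0$.

As $g_j(0)=0$, this is an identity of formal power series, and it is preserved by a field embedding $\bQ_\ell\hookrightarrow\bC$. Under such an embedding $L$ becomes a complex matrix, so $(L^ku)(h_j)$ grows at most exponentially in $k$, and $g_j$ becomes an entire function. Divide the indices $j$ into classes according to the function $g_j$. By Lemma \ref{lem:Borel}, for each class $J$,
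\begin{equation}\label{eq:class}
\sum_{j\in J}m_j\,\chi_0(h_j)=0.
\end{equation}
If $i,j\in J$, then $(L^ku)(h_i)=(L^ku)(h_j)$ for all $k\ge1$. Since $\det L\neq0$, the Cayley--Hamilton theorem expresses $u$ as a $\bQ_\ell$-linear combination of the $L^ku$ with $k\ge1$. Therefore $u(h_i)=u(h_j)$. So the $h_j$ with $j\in J$ have the same image in $H/\ker u$ and the same value under $\chi_0$. Now \eqref{eq:class} reads $\sum_{j\in J}m_j=0$, which proves the lemma.
\end{proof}

\subsection{A criterion for free quotients}
Let $W\subset\Aff(\bZ[t^{\pm1}])$ be the subgroup of elements whose linear part is a power of $t$. This is the wreath product $\bZ\wr\bZ$. In terms of $\tau=(t,0)$, $\alpha=(1,1)$ and $\alpha_k=\tau^k\alpha\tau^{-k}=(1,t^k)$, it has the usual presentation
\[
W=\langle\alpha,\tau\mid[\alpha_0,\alpha_k]=1\text{ for all }k>0\rangle.
\]

\begin{lem}[Baumslag, Howie]\label{lem:wreath}
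Let $\Gamma$ be a finitely presented group, and let $\theta:\Gamma\to W$ be a homomorphism whose image strictly contains $\langle\tau\rangle$. Then a subgroup of finite index in $\Gamma$ surjects onto a non-abelian free group.
\end{lem}

\begin{proof}
There are $\gamma,\delta\in\Gamma$ such that $\theta(\gamma)=\tau$ and $\theta(\delta)=\prod_k\alpha_k^{e_k}\ne1$. Conjugating $\delta$ by a power of $\gamma$, we may assume that $e_0\ne0$. Put
\[
W_n=\langle\alpha,\tau\mid[\alpha_0,\alpha_k]=1\text{ for }0<k<n\rangle.
\]
Express the images of the generators of $\Gamma$ as words in $\alpha,\tau$. The finitely many relations of $\Gamma$ then follow from finitely many relations of $W$. Thus $\theta$ lifts to $W_n$ for large $n$. We fix such an $n$, so large that $e_k=0$ for $|k|\ge n$.

Let $F$ be the free group on $x,y$, and let $\bZ/2n$ act on $F^{\bZ/2n}$ by shifting coordinates. Send $\tau$ to the shift by one, and $\alpha$ to the element with $x$ in position $0$, $y$ in position $n$, and $1$ elsewhere. Then $\alpha_k$ has $x$ in position $k$ and $y$ in position $n+k$, so it commutes with $\alpha_0$ for $0<k<n$. We obtain homomorphisms
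\[
\Gamma\to W_n\to F^{\bZ/2n}\rtimes\bZ/2n.
\]
Let $\Gamma'$ be the kernel of $\Gamma\to\bZ/2n$, and let $\lambda:\Gamma'\to F$ be the coordinate in position $0$. The subgroup $\Gamma'$ contains $\delta$ and its conjugates. When $F$ is replaced by its abelianization, all the $\alpha_k$ commute, so the second arrow factors through $W$. Hence, modulo $[F,F]$,
\[
\lambda(\delta)\equiv x^{e_0},\qquad\lambda(\gamma^n\delta\gamma^{-n})\equiv y^{e_0}.
\]
So $\lambda(\Gamma')$ is a non-cyclic subgroup of $F$. It is therefore free and non-abelian.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
\emph{Step 1. A sequence of affine representations.}
The group $\Aff(\bC)$ is connected and non-abelian, so $\varphi$ has non-abelian image on every subgroup of finite index. Since $\pi_1(X)$ is finitely generated, Lemma \ref{lem:Cassels} lets us regard $\varphi$ as a representation in $\Aff(\bZ_\ell)$ for an odd prime $\ell$. After replacing $X$ by a finite \'etale cover, the linear part of $\varphi$ takes values in $1+\ell\bZ_\ell$.

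Put $\Gamma=\pi_1(X)$ and $H=\Gamma^{\rm ab}$. The linear part of $\varphi$ is $\exp(u)$ for some $u\in\ell\,\Hom(H,\bZ_\ell)$, and $u\ne0$ because $\varphi(\Gamma)$ is non-abelian. As $\Aff(\bZ_\ell)$ is profinite, $\varphi$ extends continuously to $\widehat\Gamma$. Take $\sigma$ and $S$ from Lemma \ref{lem:Frobenius}, and let $\varphi_n$ be the composite
\[
\Gamma\to\widehat\Gamma\xrightarrow{\ \sigma^n\ }\widehat\Gamma\xrightarrow{\ \varphi\ }\Aff(\bZ_\ell).
\]
Its linear part is $\chi_n=\exp(S^nu)$. Its image is dense in $\varphi(\widehat\Gamma)$, hence non-abelian.

\medskip
\noindent\emph{Step 2. Equations for the linear parts.}
The variety $X$ has the homotopy type of a finite complex, so $\Gamma$ has a finite presentation, say with generators $s_1,\dots,s_d$ and relators $w_i$. Let $K$ be a field, $\psi:H\to K^\times$ a character, and $b\in K^d$. The product in $\Aff(K)$ is $(a,c)(a',c')=(aa',c+ac')$. Substituting $(\psi(s_j),b_j)$ for $s_j$ in the word $w_i$ therefore gives
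\[
\Big(1,\ \sum_j\psi(A_{ij})\,b_j\Big),
\]
where the $A_{ij}\in\bZ[H]$ depend only on the presentation (they form its Alexander matrix $A$). Thus the representations $\Gamma\to\Aff(K)$ with linear part $\psi$ correspond to the vectors $b\in\ker\psi(A)$.

If $\psi\ne1$, the representations with a fixed point in $K$ form the line spanned by $(1-\psi(s_j))_j$, and they have abelian image. Since $\varphi_n$ has non-abelian image, $\chi_n\neq1$ and $\dim\ker\chi_n(A)\ge2$. In other words, every minor of $A$ of size $d-1$ is killed by all the $\chi_n$. By Lemma \ref{lem:orbit}, every such minor vanishes in $\bZ[H/\ker u]$.

\medskip
\noindent\emph{Step 3. A homomorphism to $\bZ\wr\bZ$.}
The group $H/\ker u$ is a non-zero finitely generated subgroup of $\bZ_\ell$, so it surjects onto the infinite cyclic group $\langle t\rangle\subset\bQ(t)^\times$. Let $\psi:H\to\langle t\rangle$ be the resulting character, and choose $\gamma\in\Gamma$ with $\psi(\gamma)=t$. By Step 2, the kernel of $\psi(A)$ in $\bQ(t)^d$ has dimension at least two.

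The requirement that $\gamma$ map to $\tau=(t,0)$ is one linear condition on $b\in\ker\psi(A)$. So it has a solution $b\ne0$, and after clearing denominators $b\in\bZ[t^{\pm1}]^d$. The corresponding representation $\theta$ takes values in $W$. Its image contains $\tau$, and is larger than $\langle\tau\rangle$ because $b\ne0$. Lemma \ref{lem:wreath} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VN}}
The reduction to the affine group below is standard; compare \cite[Lemma 1.8]{AN99}.

\begin{proof}[Proof of Theorem \ref{thm:VN}]
By Theorem \ref{thm:Campana}, $X$ is weakly special or $h$-special. Let $G$ be the identity component of the Zariski closure of $\varrho(\pi_1(X))$. The subgroup $\Gamma=\varrho^{-1}(G)$ has finite index, and $\varrho(\Gamma)$ is Zariski dense in $G$. By Corollary \ref{cor:solvable}, $G$ is solvable. So $G=U\rtimes T$, with $U$ unipotent and $T$ a torus. Let $\mathfrak u$ be the Lie algebra of $U$.

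Suppose that $T$ acts non-trivially on the vector group $U/[U,U]\simeq\mathfrak u/[\mathfrak u,\mathfrak u]$. Then there are a non-trivial character $\chi$ of $T$ and a surjective algebraic homomorphism $\beta:U\to\bC$ with $\beta(svs^{-1})=\chi(s)\beta(v)$ for $s\in T$ and $v\in U$. The map $vs\mapsto(\chi(s),\beta(v))$ is a surjective homomorphism $G\to\Aff(\bC)$. We apply Theorem \ref{thm:free} to the cover of $X$ with fundamental group $\Gamma$. A subgroup of finite index in $\Gamma$ then surjects onto a non-abelian free group, and hence onto the two-generator group $\SL_2(\bZ)$. This group is Zariski dense in $\SL_2(\bC)$, which contradicts Corollary \ref{cor:solvable}.

Hence $T$ acts trivially on a $T$-stable complement of $[\mathfrak u,\mathfrak u]$ in $\mathfrak u$. Such a complement generates the nilpotent Lie algebra $\mathfrak u$. So $T$ centralizes $U$, and $G=U\times T$ is nilpotent. If $\varrho$ is reductive, then $U$ is trivial and $G=T$ is abelian.
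\end{proof}

\begin{example}
Theorem \ref{thm:free} does not hold for arbitrary finitely presented groups. The group $\Gamma=\langle a,s\mid sas^{-1}=a^2\rangle$ embeds in $\Aff(\bC)$ with Zariski dense image by $a\mapsto(1,1)$ and $s\mapsto(2,0)$. Being solvable, it has no subgroup with a non-abelian free quotient. Here the equation obtained in Step 2 is $\psi(s)=2$. It isolates a character of infinite order, which Lemmas \ref{lem:Frobenius} and \ref{lem:orbit} rule out for a variety.
\end{example}

\end{document}
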